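\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title{A shape theorem for the stick process: microscopic interfaces and the Porous Medium Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stick process is a random exchange of mass on $\Z^d$ whose density is governed by the Porous Medium Equation $\partial_tu=\Delta u^m$. For all $d\geq1$ and $m>1$ we prove that the set of occupied sites converges to the support of the solution, with algebraic error bounds. Starting from finitely many sites, the occupied set is almost surely the Barenblatt ball, up to a lower power of its radius. For the two models of P.~I.~Hurtado and P.~L.~Krapivsky this proves the conjectured position of the front. We do not identify the sharp fluctuation exponent.
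\end{abstract}

\section{Introduction}
We study the spreading into vacuum of a random lattice model for the Porous Medium Equation
\begin{equation}
\partial_tu=\Delta u^m,\qquad t>0,\ y\in\R^d,
\tag{PME}\label{eq:PME}
\end{equation}
where $m>1$ and $u\geq0$. The diffusivity vanishes with $u$, so that compactly supported solutions remain so, and a free boundary encloses the set $\{u>0\}$. The basic example is the Barenblatt solution issued from a unit point mass,
\begin{equation}
u(y,t)=t^{-d\beta}\left[\frac{\beta(m-1)}{2m}\Big(R_*^2-|y|^2t^{-2\beta}\Big)\right]_+^{\frac1{m-1}},\qquad \beta:=\frac1{2+d(m-1)}.
\label{eq:Barenblatt}
\end{equation}
The constant $R_*=R_*(d,m)$ is determined by $\int u=1$. For instance $R_*=9^{1/3}$ if $d=1$ and $m=2$.

The microscopic model is the following one.
\begin{defi}
Let $\nu(dr):=r^{m-2}dr/\Gamma(m)$ on $(0,\infty)$, and attach to each ordered pair $(x,y)$ of neighbours in $\Z^d$ an independent Poisson process with intensity $dt\,\nu(dr)$. The \emph{stick process} starts from a nonzero, finitely supported $\eta(0):\Z^d\to[0,\infty)$. At a point $(t,r)$ of the pair $(x,y)$, a piece of mass $r$ is moved from $x$ to $y$ if $r<\eta_x(t-)$. Otherwise nothing happens.
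\end{defi}
The mass $M=\sum_x\eta_x$ is conserved, and the \emph{occupied set}
$$
A(t):=\{x\in\Z^d:\ \eta_x(t)>0\}
$$
is nondecreasing in time. Its boundary is the microscopic interface. For $m=2$, the edge $xy$ rings at rate $\eta_x+\eta_y$ and its total mass is then split uniformly between its two ends. This is the Random Exchange Process of \cite{HK}.\\

The derivation of \eqref{eq:PME} from dynamics of this kind is due to Suzuki and Uchiyama \cite{SU}, Ekhaus and Sepp\"al\"ainen \cite{ES}, and Feng, Iscoe and Sepp\"al\"ainen \cite{FIS}, who proved hydrodynamic limits on the torus. Other derivations start from constrained exclusion \cite{GLT} or from rescaled zero-range processes \cite{GH}. A hydrodynamic limit does not locate the interface: it sees neither a vanishing amount of mass running ahead of the front, nor a vanishing fraction of empty sites behind it. The relation between the microscopic and macroscopic boundaries was raised as a question in \cite{BCSS}, in the setting of constrained exclusion.

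A precise prediction was made by Hurtado and Krapivsky \cite[Eq.~(6)]{HK}. For the Random Exchange Process on $\Z$ started from a point mass, they conjectured that the rightmost occupied site is at $(9Mt)^{1/3}$, up to fluctuations of the order of a smaller power of $t$. They made the same conjecture, with $(9Mt/2)^{1/3}$, for an Averaging Process, and predicted similar behaviour in the plane. The rigorous results on interfaces that we know of concern other approximations of \eqref{eq:PME}. For deterministic schemes in dimension one, discrete versions of the Aronson-B\'enilan estimate give convergence of the interfaces \cite{DBH}, convergence of the hole-filling time \cite{Mon}, and bounds on the support \cite{DFM}. For stochastic partial differential equations, finite speed of propagation has been obtained by localized energy estimates \cite{FG,GSU}.

In this paper we prove that, for all $d\geq1$ and $m>1$, there is $\alpha>0$ such that almost surely, for all large $t$,
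\begin{equation}
B\big(0,R_*\lambda_t-\lambda_t^{1-\alpha}\big)\cap\Z^d\ \subseteq\ A(t)\ \subseteq\ B\big(0,R_*\lambda_t+\lambda_t^{1-\alpha}\big),\qquad \lambda_t:=(M^{m-1}t)^\beta .
\label{eq:shape}
\end{equation}
Here and below $B(x,r)$ is the closed Euclidean ball. More generally the occupied set follows the support of the solution of \eqref{eq:PME} for any compactly supported initial measure, also when fronts collide or holes close.

We use neither a comparison principle for the process nor smoothness of the free boundary. Everything rests on a one-sided inequality for a quadratic functional, valid in every configuration (Lemma~\ref{lem:Q}). It allows us to carry over to the lattice three properties of \eqref{eq:PME}: the smoothing effect, the fact that a point is not reached while the density around it stays small \cite{CF}, and the fact that it is reached quickly once this density is large \cite{AC}.\\

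The plan is as follows. In Section~\ref{sec:hydro} we prove the first two properties and deduce a hydrodynamic limit with an algebraic rate, uniformly over initial configurations (Theorem~\ref{theo:hydro}). Vacuum and point masses are allowed. In Section~\ref{sec:interface} we prove the third property. We then obtain the convergence of the occupied set (Theorem~\ref{theo:interface}), the shape theorem \eqref{eq:shape} (Theorem~\ref{theo:shape}), and the convergence of arrival times (Theorem~\ref{theo:arrival}). Section~\ref{sec:AP} treats the Averaging Process.

As far as we know, these results on the occupied set are new even for $d=1$, $m=2$. Our exponent $\alpha$ is small. The simulations in \cite{HK} indicate that on $\Z$ the fluctuations are of order $t^{1/6}$ for the Random Exchange Process and of order one for the Averaging Process. We prove neither these values nor the existence of a limit law.

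\section{The hydrodynamic limit}
\label{sec:hydro}
We write $x\sim y$ for neighbours, $\Delta_1h_x:=\sum_{y\sim x}(h_y-h_x)$, $\langle h,\eta\rangle:=\sum_xh_x\eta_x$, and
$$
g_p(s):=\frac{s^p}{\Gamma(p+1)},\qquad \bar\eta^\lambda_x:=\lambda^{-d}\sum_{|y-x|\leq\lambda}\eta_y,\qquad b:=\min\{1,m-1\}.
$$
Direct computation gives
\begin{equation}
\int_0^sr\,\nu(dr)=g_m(s),\qquad\int_0^sr^2\nu(dr)=m\,g_{m+1}(s),\qquad s\,g_m(s)=(m+1)g_{m+1}(s).
\label{eq:moments}
\end{equation}
In particular the generator $\cL$ of the process satisfies
\begin{equation}
\cL\langle h,\eta\rangle=\langle\Delta_1h,g_m(\eta)\rangle.
\label{eq:linear}
\end{equation}
The total jump rate is at most $CM^{m-1}|A(t)|$, and each jump adds at most one site to $A(t)$. The number of jumps is therefore dominated by a Yule process. This justifies Dynkin's formula for all the functionals below.

For a compactly supported probability measure $\mu$, let $u(t)=S_t\mu$ be the solution of \eqref{eq:PME} with initial trace $\mu$. Let $W_p$ denote the Wasserstein distances. We use the following classical facts, in which the constants depend only on $d,m$. See \cite{Otto,AGS} for (P1) and \cite{Va} for the others.
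\begin{itemize}
\item[(P1)] $W_2(S_t\mu,S_t\mu')\leq W_2(\mu,\mu')$ and $W_2(S_t\mu,\mu)\leq Ct^\beta$. (For the second bound, test the evolution variational inequality with $\mu$ mollified at scale $t^\beta$.)
\item[(P2)] $\supp\mu\subseteq\supp u(t)\subseteq\supp\mu+B(0,Ct^\beta)$. The sets $\{u(t)>0\}$ increase with $t$ and exhaust $\R^d$.
\item[(P3)] For some $\vartheta>0$ and all $t/2\leq s\leq t$,
$$|u(y,t)-u(z,s)|\leq Ct^{-d\beta}\big(|y-z|t^{-\beta}+|t-s|t^{-1}\big)^\vartheta.$$
\item[(P4)] $S_t$ is a contraction in $L^1$ and does not increase the $L^\infty$ norm.
\end{itemize}

\subsection{A priori microscopic estimates}
In this subsection $c,C$ depend only on $d,m$. Solutions of \eqref{eq:PME} formally satisfy $\frac d{dt}\|u\|_{H^{-1}}^2=-2\int u^{m+1}$. We start with a weighted version of this identity, localized at a scale $\lambda\geq1$.

Let $G$ be the fundamental solution of $-\Delta_1G=\delta_0$, that is, a multiple of the Green function if $d\geq3$ and of the potential kernel if $d\leq2$. It has the symmetries of the lattice, and $|G(z)-G(z')|\leq C(1+|z|)^{1-d}$ for $z\sim z'$ \cite[Chapter~4]{LL}. Fix a smooth radial $0\leq\chi\leq1$, equal to $1$ for $|z|\leq1/4$ and to $0$ for $|z|\geq1/2$, and set
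$$
K(z):=\chi(z/\lambda)\Big(G(z)-\min_{|y|\leq\lambda}G(y)\Big),\qquad k:=\delta_0+\Delta_1K.
$$
If $|z|>\lambda$ then $K$ vanishes at $z$ and at its neighbours. Since $G$ is superharmonic, the minimum is attained within distance $1$ of the sphere $|y|=\lambda$. Summing the gradient bound along a path, we get $0\leq G(z)-\min G\leq C\lambda(1+|z|)^{1-d}$ in $B(0,\lambda)$. Hence
\begin{equation}
0\leq K\leq C\lambda,\qquad\sum_zK(z)\leq C\lambda^2,\qquad\sum_{z\sim z'}|K(z)-K(z')|\leq C\lambda,\qquad|k|\leq C\lambda^{-d},
\label{eq:K}
\end{equation}
and $0\leq K(0)-K(z)\leq C$ for $z\sim0$.

We call a bounded weight $w:\Z^d\to(0,\infty)$ \emph{$\lambda$-admissible} if
$$
|w_y-w_x|\leq\eps_0\frac{|x-y|}\lambda\,w_x\quad\text{for }|x-y|\leq\lambda,\qquad\text{and}\qquad\Delta_1w\leq\eps_0\lambda^{-2}w,
$$
where $\eps_0=\eps_0(d,m)\leq1$ is fixed in the next proof. We then define
$$
Q(\eta):=\sum_{x,y}q(x,y)\eta_x\eta_y,\qquad q(x,y):=\frac{w_x+w_y}2K(x-y).
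$$
\begin{lem}
If $w$ is $\lambda$-admissible, then in every configuration $0\leq Q\leq C\lambda^2\langle w,\eta^2\rangle$ and
\begin{equation}
\cL Q\leq-\langle w,g_{m+1}(\eta)\rangle+C\langle w,\eta^m\,\bar\eta^\lambda\rangle.
\label{eq:LQ}
\end{equation}
\label{lem:Q}
\end{lem}
\begin{proof}
The first bound follows from \eqref{eq:K}, because $w_y\leq2w_x$ for $|x-y|\leq\lambda$. When a piece $r$ moves from $x$ to $x'$, the increment of $Q$ is
\begin{equation}
2r\sum_y\big(q(x',y)-q(x,y)\big)\eta_y+r^2(w_x+w_{x'})\big(K(0)-K(x'-x)\big).
\label{eq:jumpQ}
\end{equation}
We have $\sum_{x'\sim x}(K(0)-K(x'-x))=1-k(0)$ and $|k(0)|\eta_x\leq C\bar\eta^\lambda_x$. By \eqref{eq:moments} the terms in $r^2$ thus contribute to $\cL Q$ at most
$$
(2m+C\eps_0)\langle w,g_{m+1}(\eta)\rangle+C\langle w,\eta^m\bar\eta^\lambda\rangle.
$$
The terms in $r$ contribute $\sum_{x,y}g_m(\eta_x)\,2\Delta_1q(x,y)\,\eta_y$, where $\Delta_1$ acts on $x$ and
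\begin{align*}
2\Delta_1q(x,y)={}&(w_x+w_y)(k-\delta_0)(x-y)\\
&+K(x-y)\Delta_1w_x+\sum_{x'\sim x}(w_{x'}-w_x)\big(K(x'-y)-K(x-y)\big).
\end{align*}
By \eqref{eq:moments} the Dirac mass gives exactly $-2(m+1)\langle w,g_{m+1}(\eta)\rangle$. The kernel $k$ gives at most $C\langle w,\eta^m\bar\eta^\lambda\rangle$. By admissibility and \eqref{eq:K}, the second line is at most $C\eps_0w_x\,j(x-y)$ for a probability kernel $j$ supported in $B(0,\lambda)$. Since $\eta_x^m\eta_y\leq\eta_x^{m+1}+\eta_y^{m+1}$, it gives at most $C\eps_0\langle w,g_{m+1}(\eta)\rangle$. The total coefficient of $\langle w,g_{m+1}(\eta)\rangle$ is $-2+C\eps_0$, and we choose $\eps_0$ so that it is at most $-1$.
\end{proof}
Where $\bar\eta^\lambda\leq\theta$ we shall absorb the last term of \eqref{eq:LQ} by Young's inequality,
\begin{equation}
C\theta s^m\leq\tfrac12g_{m+1}(s)+C'\theta^ms.
\label{eq:Young}
\end{equation}
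The first consequence is a smoothing effect. Recall that $\lambda_t=(M^{m-1}t)^\beta$. We set $\theta_t:=M\lambda_t^{-d}$, so that $t\theta_t^{m-1}=\lambda_t^2$.
\begin{lem}
For all initial configurations, $t>0$ and $1\leq p\leq m+1$,
\begin{equation}
\E\int_t^{2t}\sum_x\eta_x(s)^p\,ds\leq CtM\theta_t^{p-1}.
\label{eq:smoothing}
\end{equation}
Moreover, viewing $\eta/M$ as a probability measure,
\begin{equation}
\E\int_0^t\sum_x\eta_x(s)^m\,ds\leq CM\lambda_t^2,\qquad\E\,W_2^2\big(\eta(t)/M,\eta(0)/M\big)\leq C\lambda_t^2.
\label{eq:cost}
\end{equation}
\label{lem:smoothing}
\end{lem}
\begin{proof}
Let $a_p(t)$ be the left-hand side of \eqref{eq:smoothing} divided by $tM\theta_t^{p-1}$. Jensen's inequality gives $a_p\leq a_{m+1}^{(p-1)/m}$, and trivially $a_{m+1}(t)\leq1$ if $\lambda_t\leq1$. If $\lambda_t\geq1$ we apply Lemma~\ref{lem:Q} with $w=1$ and $\lambda=\lambda_t$, so that $\bar\eta^\lambda\leq\theta_t$. By \eqref{eq:Young} and Dynkin's formula, for $s\in[t/2,t]$,
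$$
\E\int_t^{2t}\sum_x\eta_x^{m+1}\leq C\lambda_t^2\,\E\sum_x\eta_x(s)^2+CtM\theta_t^m.
$$
Averaging in $s$ gives
$$a_{m+1}(t)\leq C\big(1+a_2(t/2)\big)\leq C\big(1+a_{m+1}(t/2)^{1/m}\big).$$
Since $1/m<1$, induction over dyadic times shows that $a_{m+1}$ is bounded. This is \eqref{eq:smoothing}. Taking $p=m$ and summing over dyadic intervals gives the first bound in \eqref{eq:cost}.

For the second bound we label the mass by its starting point. Let $\gamma_t(z,x)$ be the mass at $x$ which started from $z$, with the rule that a piece $r$ leaving $x$ takes the fraction $r/\eta_x$ of each label. Then $\gamma_t$ is a coupling of $\eta(0)$ and $\eta(t)$. The mean flux from $x$ to each neighbour is $g_m(\eta_x)$, and $\Delta_1|\cdot-z|^2=2d$. Therefore $\E\sum_{z,x}\gamma_t(z,x)|x-z|^2=2d\,\E\int_0^t\sum_xg_m(\eta_x)\,ds$.
\end{proof}
Next, if $u\leq\theta$ in some region then the diffusivity there is at most $m\theta^{m-1}$, and in time $T$ mass should travel a distance of order $\sqrt{T\theta^{m-1}}$. For the process it is enough to bound local averages, and the conclusion applies to pieces of mass of any size.
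\begin{lem}
Let $\lambda\geq1$ and $r,\theta,T>0$. Assume that $\eta(0)=0$ in $B(x_0,r)$, and let $\tau$ be the first time at which $\bar\eta^\lambda_x>\theta$ for some $x\in B(x_0,r)$. Then
$$
\Pp\big(x_0\in A(T\wedge\tau)\big)\leq CTM^{m-1}\Big(1+\frac M\theta\Big)^m\exp\left(-\frac{c\,r}{\lambda+\sqrt{T\theta^{m-1}}}\right).
$$
\label{lem:outer}
\end{lem}
\begin{proof}
Let $\Lambda:=C_0(\lambda+\sqrt{T\theta^{m-1}})$ with $C_0\geq1$, and $w_x:=e^{-|x-x_0|/\Lambda}$. The norm is convex and $e^{-s}\leq1-s+s^2$ for $|s|\leq1$, so $\Delta_1w\leq2d\Lambda^{-2}w$. Thus $w$ is $\lambda$-admissible if $C_0$ is large. Set
$$V:=\langle w,\eta\rangle,\qquad Y:=\theta\Lambda^2V+Q.$$
Outside $B(x_0,r)$ we have $w\leq e^{-r/\Lambda}$ and $\bar\eta^\lambda\leq M$. Before time $\tau$, \eqref{eq:linear}, \eqref{eq:LQ} and \eqref{eq:Young} therefore give
\begin{align*}
\cL Y&\leq-\langle w,g_{m+1}(\eta)\rangle+C\theta\langle w,\eta^m\rangle+CM^{m+1}e^{-r/\Lambda}\\
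&\leq C\theta^mV+CM^{m+1}e^{-r/\Lambda}\ \leq\ \frac CTY+CM^{m+1}e^{-r/\Lambda}.
\end{align*}
Initially $Y\leq(\theta\Lambda^2M+C\lambda^2M^2)e^{-r/\Lambda}$. Applying Gr\"onwall's lemma and dividing by $\theta\Lambda^2$, we find
$$
\E V(t\wedge\tau)\leq CM(1+M/\theta)^me^{-r/\Lambda},\qquad t\leq T.
$$
Pieces arrive at $x_0$ at rate $C\sum_{y\sim x_0}\eta_y^{m-1}\leq CV^{m-1}\leq CM^{m-1}(V/M)^b$. We integrate this rate up to $T\wedge\tau$ and conclude by Jensen's inequality.
\end{proof}
\begin{cor}
If $\lambda_t\geq1$ and $r\geq1$, then
$$\Pp\big(A(t)\not\subseteq A(0)+B(0,r)\big)\leq C|A(0)|\,\lambda_t^C\,e^{-cr/\lambda_t}.$$
\label{cor:support}
\end{cor}
\begin{proof}
With $\lambda=\lambda_t$ and $\theta=\theta_t$ we have $\tau=\infty$. Apply Lemma~\ref{lem:outer} with radius $\frac12\dist(x_0,A(0))$, and sum over all $x_0$ at distance more than $r$ from $A(0)$.
\end{proof}

\subsection{Convergence of the empirical measure}
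Fix $R_0,T\geq1$. For $N\geq2$ we consider any initial configuration such that
\begin{equation}
M=N^d,\qquad A(0)\subseteq B(0,R_0N),
\label{eq:data}
\end{equation}
and we define the probability measures
$$
\pi_t:=N^{-d}\sum_x\eta_x(N^2t)\,\delta_{x/N}.
$$
Multiplicative constants may now depend on $R_0,T$, but exponents depend only on $d,m$. All the bounds below are trivial for bounded $N$, so we take $N$ large. A quantity is \emph{negligible} if it is $\mathcal O(N^{-k})$ for every $k$. Since $\lambda_{N^2t}=Nt^\beta$, Lemma~\ref{lem:smoothing} gives, for every configuration of mass $N^d$,
\begin{equation}
\E\int_0^{N^2T}\sum_x\eta_x^m\,ds\leq CN^{d+2},\qquad\E\,W_2^2(\pi_t,\pi_0)\leq Ct^{2\beta}.
\label{eq:scaled}
\end{equation}
Under \eqref{eq:data}, Corollary~\ref{cor:support} shows that
\begin{equation}
A(N^2T)\subseteq B(0,N\log^2N)\quad\text{outside an event of negligible probability.}
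\label{eq:box}
\end{equation}
\begin{theo}
There is $\alpha_1=\alpha_1(d,m)>0$ such that, for all initial configurations satisfying \eqref{eq:data},
$$
\Pp\Big(\sup_{t\leq T}W_2(\pi_t,S_t\pi_0)>N^{-\alpha_1}\Big)\leq CN^{-\alpha_1}.
$$
\label{theo:hydro}
\end{theo}
We prove this by estimating an $H^{-1}$ distance, a method which for gradient systems goes back to \cite{CY}. The dissipation of this distance will be expressed by
$$
F(s,v):=g_{m+1}(s)-v\,g_m(s)-v^ms+v^{m+1}.
$$
This function changes sign. However, if $s$ is exponentially distributed with mean $\rho$, its expectation is $(\rho-v)(\rho^m-v^m)\geq0$. We therefore need a quantitative form of the one-block estimate of \cite{GPV}. A deterministic configuration has infinite entropy, and we get around this by a very small random perturbation.

We shall use Sasada's spectral gap for the stick process \cite[Theorem~1 and Section~5]{Sa}: on a segment of $\ell\geq2$ sites carrying total mass $\ell\rho$, the spectral gap with respect to the uniform measure on the simplex is at least $c(m)\rho^{m-1}\ell^{-2}$.
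\begin{lem}
Fix $R_1\geq1$ and let $1\leq H\leq N$. Let $U_x(s)$ be deterministic and continuous in $s$, with $0\leq U\leq H$, $|U_x-U_y|\leq H|x-y|/N$, and $U_x=0$ for $|x|>R_1N$. Then for $t\leq T$, with $C$ depending also on $R_1$,
$$
\E\int_0^{N^2t}\sum_xF\big(\eta_x(s),U_x(s)\big)\,ds\geq-CH^{m+1}N^{d+2-\frac1{m+4}}.
$$
\label{lem:oneblock}
\end{lem}
\begin{proof}
Let $\ell:=\lceil N^{1/(m+4)}\rceil$. Errors of size $CH^{m+1}N^{d+2}/\ell$ are acceptable.

\noindent{\bf Step 1: blocks.} Partition $\Z^d$ into segments $I$ of $\ell$ sites parallel to the first axis. Since $F(\cdot,0)\geq0$, we only keep the $\mathcal O(N^d/\ell)$ segments that meet $B(0,R_1N)$. On each of them we replace $U_x$ by its value $U_I$ at the first site. Because $|\partial_vF|\leq C(s^m+H^m)$, \eqref{eq:scaled} shows that this costs at most $CH^{m+1}N^{d+2}\ell/N$, which is acceptable. It remains to bound from below
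$$
\E\int_0^{N^2t}\sum_I\ell\,F_I(\eta(s))\,ds,\qquad F_I(\eta):=\frac1\ell\sum_{x\in I}F(\eta_x,U_I).
$$

\noindent{\bf Step 2: perturbation and entropy.} Let $\mathbb B:=B(0,N\log^2N+1)\cap\Z^d$, and let $(\zeta_x)_{x\in\mathbb B}$ be independent and uniform on $[0,e^{-\log^2N}]$. Let $\xi$ be the stick process on $\mathbb B$ started from $\eta(0)+\zeta$ and driven by the same Poisson points as $\eta$.

The identity $\xi=\eta+\zeta$ persists until either $A$ leaves $B(0,N\log^2N)$, or a Poisson point at some $x\in\mathbb B$ has $\eta_x\leq r<\eta_x+\zeta_x$. Such points occur at a total rate of at most $C|\mathbb B|N^{dm}e^{-b\log^2N}$. In view of \eqref{eq:box}, $\xi=\eta+\zeta$ on $[0,N^2T]$ outside an event of negligible probability. On configurations of mass at most $2M$, the function $\sum_I\ell F_I$ and its Lipschitz constant are bounded by $N^C$. We may thus replace $\eta$ by $\xi$ with negligible error.

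On $\{\xi\in[0,\infty)^{\mathbb B}:\sum\xi_x\leq2M\}$ the jump rates are bounded. Lebesgue measure is reversible, because a move is a translation and the opposite move has the same intensity $\nu(dr)$. Let $\mathcal D$ be the Dirichlet form and $f_s$ the density of $\xi(s)$. We have $\int f_0\log f_0=|\mathbb B|\log^2N$, and $\int f_s\log f_s\geq-|\mathbb B|\log(2M)$ by Jensen's inequality. The usual bound $\frac d{ds}\int f_s\log f_s\leq-2\mathcal D(\sqrt{f_s})$ now gives
\begin{equation}
\int_0^\infty\sum_I\mathcal D_I\big(\sqrt{f_s}\big)\,ds\leq CN^d\log^{2d+2}N,
\label{eq:entropy}
\end{equation}
where $\mathcal D_I$ is the part of $\mathcal D$ coming from the edges inside $I$.

\noindent{\bf Step 3: replacement.} Let $\rho_I:=\ell^{-1}\sum_{x\in I}\xi_x$. A hat will denote the uniform average with $\rho_I$ and the coordinates outside $I$ frozen. By Young's inequality $F(s,U_I)\geq cs^{m+1}-CH^{m+1}$. Hence $F_I\geq0$ when $\rho_I>C_1H$, for a suitable $C_1$.

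Under the uniform measure $\xi_x/(\ell\rho_I)$ has law $\mathrm{Beta}(1,\ell-1)$, so the average of $g_p(\xi_x)$ is $\rho_I^p\,\ell^p\Gamma(\ell)/\Gamma(\ell+p)=\rho_I^p(1+\mathcal O(1/\ell))$. For $\rho_I\leq C_1H$ this yields
$$
\widehat F_I\geq(\rho_I-U_I)(\rho_I^m-U_I^m)-CH^{m+1}/\ell\geq-CH^{m+1}/\ell,
$$
whose total contribution is acceptable.

We are left with $\Phi_I:=(F_I-\widehat F_I)\mathbf 1_{\{\rho_I\leq C_1H\}}$. The part of $F$ which is affine in $s$ cancels, so
$$|\Phi_I|\leq C\big((\ell\rho_I)^{m+1}+H(\ell\rho_I)^m\big)\mathbf 1_{\{\rho_I\leq C_1H\}}\leq C(\ell H)^{m+1}\rho_I^{(m-1)/2}.$$
Put $\varphi=\sqrt{f_s}$. Since $\int\Phi_I\widehat\varphi^{\,2}=0$, the Cauchy-Schwarz inequality and the spectral gap give
$$
|\E\Phi_I|=\left|\int\Phi_I(\varphi-\widehat\varphi)(\varphi+\widehat\varphi)\right|\leq2\|\Phi_I(\varphi-\widehat\varphi)\|_{L^2}\leq C(\ell H)^{m+1}\ell\,\mathcal D_I(\varphi)^{1/2}.
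$$
By \eqref{eq:entropy} and Cauchy-Schwarz in $(I,s)$,
$$
\int_0^{N^2T}\sum_I\ell\,|\E\Phi_I|\,ds\leq CH^{m+1}\ell^{m+5/2}N^{d+1}\log^{d+1}N.
$$
This is acceptable because $\ell^{m+4}\leq CN$.
\end{proof}

We can now treat initial configurations that are not too concentrated.
\begin{prop}
There is $a=a(d,m)\in(0,1)$ with the following property. Let $\eps:=N^{-a}$. If \eqref{eq:data} holds and $\sum_x\eta_x(0)^2\leq N^d/\eps$, then $\E\,W_2(\pi_t,S_t\pi_0)\leq C\eps^{1/5}$ for all $t\leq T$.
\label{prop:regular}
\end{prop}
\begin{proof}
{\bf Step 1: a smooth comparison profile.} Let $\phi_\eps$ be a standard mollifier supported in $B(0,\eps)$, and $\rho(t):=S_t(\pi_0*\phi_\eps)$. By (P2) and (P4), for $t\leq T$ the function $\rho(t)$ is supported in a fixed ball, and
\begin{equation}
\rho\leq C\eps^{-d},\qquad\|\rho(\cdot+z,t)-\rho(\cdot,t)\|_{L^1}\leq C|z|/\eps.
\label{eq:rho}
\end{equation}
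Let $\sigma:=\eps^n$. We shall choose first $n\geq1$ and then $a\leq1/n$, so that $\sigma\geq1/N$. Let $\psi$ be the convolution of $\phi_\sigma$ with $N^d\mathbf 1_{[-1/2N,1/2N]^d}$. It is supported in $B(0,C\sigma)$, and $\sum_x\psi(x/N-y)=N^d$ for every $y$. Define
$$
U_x(N^2t):=(\rho(t)*\psi)(x/N),\qquad P_x(N^2t):=(\rho(t)^m*\psi)(x/N).
$$
Then $\sum_xU_x=N^d$. By \eqref{eq:PME} and Taylor's formula,
$$
\frac{dU}{ds}=\Delta_1P+e,\qquad|e|\leq CN^{-3}\sigma^{-3}\eps^{-dm},
$$
where $e$ has zero sum and is supported in a ball of radius $CN$. By Jensen's inequality $D:=P-U^m$ is nonnegative. Moreover $D\leq C\eps^{-dm}$, and by \eqref{eq:rho}
$$
\sum_xD_x\leq C\eps^{-d(m-1)}\sum_x\iint|\rho(y)-\rho(z)|\,\psi(\tfrac xN-y)\psi(\tfrac xN-z)\,dy\,dz\leq CN^d\sigma\eps^{-d(m-1)-1}.
$$
Since $\eta_xD_x\leq\eps\eta_x^m+\eps^{-1/(m-1)}D_x^{m/(m-1)}$, we can fix $n=n(d,m)$ such that
\begin{equation}
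\langle\eta,D\rangle\leq\eps\sum_x\eta_x^m+C\eps N^d.
\label{eq:D}
\end{equation}
The profile $U$ obeys the bounds of Lemma~\ref{lem:oneblock} with $H=C\eps^{-d}/\sigma$. We now fix $a$ so small that $H\leq N$, $H^{m+1}N^{-1/(m+4)}\leq C\eps$, and $|e|\leq C\eps N^{-2}$.

\noindent{\bf Step 2: the $H^{-1}$ estimate.} For finitely supported $f$ with zero sum and Fourier series $\mathcal Ff$, let
$$
\|f\|_{-1}^2:=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{|\mathcal Ff(\omega)|^2}{\sum_i2(1-\cos\omega_i)}\,d\omega=\sup_h\frac{\langle f,h\rangle^2}{\sum_{\text{edges }xy}(h_x-h_y)^2}.
$$
Then $\langle f,\Delta_1h\rangle_{-1}=-\langle f,h\rangle$, and by symmetry $\|\delta_x-\delta_y\|_{-1}^2=1/d$ for $x\sim y$. Using \eqref{eq:moments} we obtain
\begin{align}
(\partial_s+\cL)\|\eta-U\|_{-1}^2&=-2\langle\eta-U,g_m(\eta)-P\rangle+2m\sum_xg_{m+1}(\eta_x)-2\langle\eta-U,e\rangle_{-1}\nonumber\\
&\leq-2\sum_xF(\eta_x,U_x)+2\langle\eta,D\rangle+N^{-2}\|\eta-U\|_{-1}^2+N^2\|e\|_{-1}^2.
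\label{eq:H-1}
\end{align}
Poincar\'e's inequality on a cube gives $\|e\|_{-1}^2\leq CN^2\sum_xe_x^2\leq C\eps^2N^{d-2}$. Initially $U=\eta*j$ for a probability kernel $j$ supported in $B(0,C\eps N)$. Since $|1-\mathcal Fj(\omega)|\leq C\eps N|\omega|$,
$$\|\eta(0)-U(0)\|_{-1}^2\leq C\eps^2N^2\sum_x\eta_x(0)^2\leq C\eps N^{d+2}.$$
We integrate \eqref{eq:H-1} and use Lemma~\ref{lem:oneblock}, \eqref{eq:D}, \eqref{eq:scaled} and Gr\"onwall's lemma. This gives
\begin{equation}
\E\|\eta(s)-U(s)\|_{-1}^2\leq C\eps N^{d+2},\qquad s\leq N^2T.
\label{eq:H-1bound}
\end{equation}

\noindent{\bf Step 3: conclusion.} Let $\pi^U_t:=N^{-d}\sum_xU_x(N^2t)\delta_{x/N}$. By construction and (P1), $W_2(\pi^U_t,S_t\pi_0)\leq C\sigma+\eps$. On the event in \eqref{eq:box}, both $\pi_t$ and $\pi_t^U$ are supported in $B(0,\log^2N)$. Cutting off Lipschitz test functions outside the ball of twice this radius, we find
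$$
W_2^2(\pi_t,\pi^U_t)\leq2\log^2N\;W_1(\pi_t,\pi^U_t)\leq C(\log N)^{d+2}N^{-1-d/2}\|\eta-U\|_{-1}.
$$
The complementary event contributes a negligible amount to $\E W_2$, by \eqref{eq:scaled}, (P1) and Cauchy-Schwarz. Thus \eqref{eq:H-1bound} gives $\E\,W_2(\pi_t,S_t\pi_0)\leq C\eps^{1/4}(\log N)^{1+d/2}\leq C\eps^{1/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hydro}]
{\bf Step 1: fixed times.} Keep $\eps=N^{-a}$ and define $t_1$ by $t_1^{d\beta}=\eps^{1/2}$. By \eqref{eq:smoothing} with $p=2$, there is a deterministic $t_0\in[t_1,2t_1]$ such that $\E\sum_x\eta_x(N^2t_0)^2\leq CN^d\eps^{-1/2}$. We use Markov's inequality, and Corollary~\ref{cor:support} with $r=N$. They show that, with probability at least $1-C\eps^{1/2}$, the configuration $\eta(N^2t_0)$ satisfies the hypotheses of Proposition~\ref{prop:regular} with $R_0+1$ in place of $R_0$. For $t_0\leq t\leq T+1$, (P1) gives
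$$
W_2(\pi_t,S_t\pi_0)\leq W_2(\pi_t,S_{t-t_0}\pi_{t_0})+W_2(\pi_{t_0},S_{t_0}\pi_0).
$$
Given $\eta(N^2t_0)$, the first term has expectation at most $C\eps^{1/5}$ on the above event. By \eqref{eq:scaled} and (P1), this conditional expectation is always at most $C$. The same two bounds give $\E W_2(\pi_t,S_t\pi_0)\leq Ct_0^\beta\leq C\eps^{1/2d}$ for $t\leq t_0$. Hence, for some $\alpha_0=\alpha_0(d,m)>0$,
$$
\E\,W_2(\pi_t,S_t\pi_0)\leq CN^{-\alpha_0},\qquad t\leq T+1.
$$

\noindent{\bf Step 2: uniformity in time.} Let $\delta:=N^{-\alpha_1}$, and let $\tau$ be the first time at which $W_2(\pi_t,S_t\pi_0)>\delta$. Take a time grid of mesh $c\delta^{1/\beta}$. If $c$ is small, then \eqref{eq:scaled}, (P1) and the strong Markov property show that, with conditional probability at least $1/2$, the distance is still at least $\delta/2$ at the first grid point after $\tau$. Summing over the grid and using Step 1, we get $\Pp(\tau\leq T)\leq C\delta^{-1-1/\beta}N^{-\alpha_0}$. We conclude by taking $\alpha_1=\alpha_0/(2+1/\beta)$.
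\end{proof}

\section{The microscopic interface}
\label{sec:interface}
Theorem~\ref{theo:hydro} and Lemma~\ref{lem:outer} will prevent the occupied set from overtaking the free boundary. We must also exclude empty sites behind it.

\subsection{A priori estimate of the invasion time}
By the Aronson-Caffarelli inequality \cite{AC}, a solution of \eqref{eq:PME} with mass $\theta L^d$ in a ball of radius $L$ is positive at its centre after a time $CL^2\theta^{1-m}$. We show that the process does the same with probability bounded below, whatever the rest of the configuration. Note that for $d\geq3$ a single lump of mass performing a random walk would most likely miss the centre. The proof must therefore use the fact that lumps break up, and this is what Lemma~\ref{lem:Q} provides. In this subsection constants depend only on $d,m$.
\begin{prop}
There are $C_*,p_*>0$ such that, if $L\geq1$ and $\bar\eta^L_{x_0}(0)\geq\theta>0$, then
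$$
\Pp\big(x_0\in A(C_*L^2\theta^{1-m})\big)\geq p_*.
$$
\label{prop:inner}
\end{prop}
\begin{proof}
We take $x_0=0$.

\noindent{\bf Step 1: bounded distances.} We claim that for every $R\geq1$ and $s>0$,
\begin{equation}
\max_{|x|\leq R+1}\eta_x(0)\geq s\quad\Longrightarrow\quad\Pp\big(0\in A(C_Rs^{1-m})\big)\geq c_R>0.
\label{eq:short}
\end{equation}
Let $\eta_x(0)\geq s$ and $y\sim x$. Consider the event that, during $[0,s^{1-m}]$, the pairs $(x,\cdot)$ have no Poisson point with $r<s/4$ and at least one with $s/4\leq r<s$. Its probability is positive and independent of $s$. On this event some piece leaves $x$ by time $s^{1-m}$, and the first one has mass at least $s/4$. The destination of the first piece is uniform among the neighbours of $x$, and independent of its mass and departure time. Thus $\eta_y$ reaches $s/4$ by time $s^{1-m}$ with probability at least $c$. Iterating along a path to the origin proves \eqref{eq:short}.

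We shall fix a large constant $R$ below. If $L\leq R$ the statement follows from \eqref{eq:short} with $s=c\theta$, so we assume $L\geq R$.

\noindent{\bf Step 2: a subharmonic weight.} Let $\varrho_x:=\max\{|x|,R\}$ and
$$
h:=\varrho^{\frac12-d}e^{-\varrho/L},\qquad\kappa:=\frac1\varrho+\frac1L\leq\frac2R,\qquad w:=\kappa^2h^2.
$$
For $|x|>R$ the continuous Laplacian of $h$ is
$$
\left(\frac{3(d-\frac12)}{2|x|^2}+\frac d{|x|L}+\frac1{L^2}\right)h\geq\frac12\kappa^2h,
$$
and its fourth derivatives are $\mathcal O(\kappa^4h)$. For $R$ large it follows that
\begin{equation}
\Delta_1h\geq\tfrac14\kappa^2h-C\mathbf 1_{B(0,R+1)},\qquad|h_y-h_x|\leq C\kappa_xh_x\quad\text{for }y\sim x.
\label{eq:h}
\end{equation}
Moreover $\log h$ and $\log w$ are $(C/R)$-Lipschitz.

\noindent{\bf Step 3: a Lyapunov function.} We choose three constants in the following order: $J\geq1$, then $\lambda\geq1$, then $R$ equal to a large multiple of $J\lambda^2$. Until they are fixed, $C$ does not depend on them. The weight $w$ is $\lambda$-admissible, and we set
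$$
V:=\langle h,\eta\rangle,\qquad Z:=V^2-JQ,\qquad X:=Z^{-(m-1)/2}.
$$
By Lemma~\ref{lem:Q}, $Q\leq C\lambda^2R^{-2}V^2$, and so $V^2/2\leq Z\leq V^2$. We also have
\begin{equation}
\sum_{|z-x|\leq\lambda}\eta_z\leq CV/h_x.
\label{eq:localmass}
\end{equation}
Let $\delta V,\delta Q,\delta Z$ be the increments when a piece $r<\eta_x$ leaves $x$. By \eqref{eq:h}, $|\delta V|\leq Cr\kappa_xh_x\leq CV/R$. By \eqref{eq:jumpQ}, \eqref{eq:K} and \eqref{eq:localmass}, $|\delta Q|\leq C\lambda r\kappa_x^2h_xV$. Since $J\lambda\kappa_x\leq1$, this gives
$$
|\delta Z|\leq Cr\kappa_xh_xV\leq Z/2,\qquad(\delta Z)^2/Z\leq Cr^2w_x.
$$
Taylor's formula and \eqref{eq:moments} now yield
$$
\cL X\leq-\frac{m-1}2Z^{-\frac{m+1}2}\Big(\cL Z-C_2\langle w,g_{m+1}(\eta)\rangle\Big)
$$
with $C_2=C_2(d,m)\geq1$. We take $J:=C_2$, so that the last term is compensated by the negative term in \eqref{eq:LQ}. Using $\cL(V^2)\geq2V\cL V$ together with \eqref{eq:linear}, \eqref{eq:h} and \eqref{eq:localmass}, we find
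\begin{align*}
\cL Z-J\langle w,g_{m+1}(\eta)\rangle&\geq2V\langle\Delta_1h,g_m(\eta)\rangle-CJ\langle w,\eta^m\bar\eta^\lambda\rangle\\
&\geq\Big(\frac12-CJ\lambda^{-d}\Big)V\langle\kappa^2h,g_m(\eta)\rangle-CV\sum_{|x|\leq R+1}\eta_x^m.
\end{align*}
We fix $\lambda$ so that $CJ\lambda^{-d}\leq1/4$, and then $R$. Now $\kappa\geq1/L$ and $\sum_xh_x\leq CL^{1/2}$, so Jensen's inequality gives $\langle\kappa^2h,\eta^m\rangle\geq cL^{-2-(m-1)/2}V^m$. Since $Z$ is comparable to $V^2$, we arrive at
\begin{equation}
\cL X\leq-cL^{-2-\frac{m-1}2}+CV^{-m}\max_{|x|\leq R+1}\eta_x^m.
\label{eq:LX}
\end{equation}

\noindent{\bf Step 4: stopping.} By assumption $V(0)\geq\theta L^{1/2}/e$, so $X(0)\leq X_0:=C_3(\theta L^{1/2})^{1-m}$. Let $s:=c_0\theta L^{-2/m}$, and let $\tau$ be the first time at which
$$X\geq4X_0\qquad\text{or}\qquad\max_{|x|\leq R+1}\eta_x\geq s.$$
Before $\tau$ we have $V^{1-m}\leq X<4X_0$, hence $V\geq c\theta L^{1/2}$. The last term in \eqref{eq:LX} is then at most $Cc_0^mL^{-2-m/2}$. For $c_0$ small we obtain $\cL X\leq-cL^{-2-(m-1)/2}$ before $\tau$. Optional stopping gives
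$$
\E\tau\leq C_4L^2\theta^{1-m},\qquad\Pp\big(X(\tau)\geq4X_0\big)\leq\tfrac14.
$$
With probability at least $1/2$, therefore, $\tau\leq4C_4L^2\theta^{1-m}$ and some site of $B(0,R+1)$ carries mass at least $s$ at time $\tau$. Since $s^{1-m}\leq CL^2\theta^{1-m}$, we conclude by \eqref{eq:short} and the strong Markov property.
\end{proof}

\subsection{Convergence of the occupied set and of the arrival times}
Let $\mu$ be a probability measure supported in $B(0,R_0)$, and $u(t)=S_t\mu$. We assume that $M=N^d$ and that, for some fixed $\varsigma>0$,
\begin{equation}
W_2(\pi_0,\mu)\leq N^{-\varsigma},\qquad\supp\pi_0\subseteq\supp\mu+B(0,N^{-\varsigma}).
\tag{H}\label{eq:H}
\end{equation}
For any $\varsigma<1$ and $N$ large this holds, for example, if $\eta_x(0)=N^d\mu\big((x+[0,1)^d)/N\big)$.
\begin{theo}
There are $\alpha=\alpha(d,m,\varsigma)>0$ and $C=C(d,m,\varsigma,R_0,T)$ such that, under \eqref{eq:H} and with $\delta:=N^{-\alpha}$, the following hold with probability at least $1-C\delta$:
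\begin{enumerate}
\item[(a)] for all $t\in[0,T]$, every $x\in A(N^2t)$ satisfies $\dist(x/N,\supp u(t))\leq\delta$;
\item[(b)] for all $t\in[\delta,T]$, every $x\in\Z^d$ with $u(x/N,t)\geq\delta$ belongs to $A(N^2t)$.
\end{enumerate}
\label{theo:interface}
\end{theo}
In particular, for fixed $\mu$ and $t>0$, the set $N^{-1}A(N^2t)$ converges in probability to $\supp u(t)$ in the Hausdorff distance.
\begin{proof}
Let $e_N:=N^{-\alpha_1}+N^{-\varsigma}$, and let $\mathcal G$ be the event that $W_2(\pi_t,u(t))\leq e_N$ for all $t\leq T$. By Theorem~\ref{theo:hydro} and (P1) its probability is at least $1-CN^{-\alpha_1}$. Testing against Lipschitz cutoffs, we have on $\mathcal G$
\begin{equation}
u(t)\big(B(y,s/2)\big)-\frac{2e_N}s\leq\pi_t\big(B(y,s)\big)\leq u(t)\big(B(y,2s)\big)+\frac{e_N}s
\label{eq:balls}
\end{equation}
for all $y\in\R^d$, $s>0$ and $t\leq T$. We take $\alpha$ so small that, for $N$ large, $e_N+1/N\leq\delta^k$. Here $k=k(d,m)$ is large enough for the finitely many inequalities below. By \eqref{eq:box} and (P2) only polynomially many sites need to be considered. It thus suffices to show, for each site $x$, that the probability that $\mathcal G$ holds and $x$ violates (a) or (b) is negligible, uniformly in $x$.

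\noindent{\bf Step 1: proof of (a).} By (P2) we may assume that $\dist(x/N,\supp\mu)>\delta$. Let
$$t_x:=\sup\{t\leq T:\ \dist(x/N,\supp u(t))>\delta\}.$$
If $x$ violates (a) then $x\in A(N^2t_x)$. By \eqref{eq:H}, $\eta(0)$ vanishes in $B(x,\delta N/2)$, so we may assume $t_x>0$. We apply Lemma~\ref{lem:outer} on the time interval $[0,N^2t_x]$ with
$$
r=\delta N/2,\qquad\lambda=\delta^2N,\qquad\theta=\delta^{4/(m-1)}.
$$
For $t\leq t_x$ the measure $u(t)$ has no mass at distance less than $\delta$ from $x/N$. On $\mathcal G$, \eqref{eq:balls} then gives $\bar\eta^\lambda_z(N^2t)\leq\delta^{-2d-2}e_N\leq\theta$ for all $z\in B(x,r)$ and $t\leq t_x$. Hence $\tau\geq N^2t_x$ on $\mathcal G$. Since $\sqrt{N^2t_x\theta^{m-1}}\leq C\delta^2N$, we obtain
$$\Pp\big(\mathcal G,\ x\in A(N^2t_x)\big)\leq CN^Ce^{-c/\delta},$$
which is negligible.

\noindent{\bf Step 2: proof of (b).} Let now $t_x$ be the first $t\in[\delta,T]$ with $u(x/N,t)\geq\delta$, if there is one. If $x$ violates (b) then $x\notin A(N^2t_x)$. By (P3) there is $n=n(d,m)\geq2$ such that $u\geq\delta/2$ on $B(x/N,\delta^n)\times[t_x-\delta^n,t_x]$. Set $L:=N\delta^{n+m}$ and $\theta:=\delta^2$. On $\mathcal G$, \eqref{eq:balls} gives
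$$
\bar\eta^L_x(N^2t)\geq c\delta-2e_N\delta^{-(d+1)(n+m)}\geq\theta,\qquad t_x-\delta^n\leq t\leq t_x.
$$
This window has microscopic length $N^2\delta^n$. It contains at least $1/\delta$ consecutive intervals of length $C_*L^2\theta^{1-m}=C_*N^2\delta^{2n+2}$. We apply Proposition~\ref{prop:inner} and the Markov property on each of them. The probability that $\bar\eta^L_x\geq\theta$ at the start of every interval, while $x$ is still empty at the end of the last one, is at most $(1-p_*)^{1/\delta}$. This is negligible.
\end{proof}

The shape theorem now follows by scaling.
\begin{theo}
There is $\alpha=\alpha(d,m)>0$ such that, for every nonzero finitely supported initial configuration, almost surely \eqref{eq:shape} holds for all large $t$. In particular, for the Random Exchange Process on $\Z$,
$$
\max A(t)=(9Mt)^{1/3}+\mathcal O\big(t^{(1-\alpha)/3}\big)\qquad\text{almost surely.}
$$
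\label{theo:shape}
\end{theo}
\begin{proof}
The intensity $dt\,\nu(dr)$ is invariant under $(t,r)\mapsto(\omega^{1-m}t,\omega r)$. Thus $s\mapsto\omega\,\eta(\omega^{m-1}s)$ is again a stick process for every $\omega>0$. Take $N=2^j$ and $\omega=N^d/M$. For $j$ large the rescaled process satisfies \eqref{eq:H} with $\mu=\delta_0$ and $\varsigma=1/2$, and $u$ is given by \eqref{eq:Barenblatt}. Its time $N^2t'$ corresponds to the original time $t$ with $\lambda_t=N(t')^\beta$. The intervals $t'\in[1,2^{1/\beta}]$ therefore cover all large $t$.

Let $\alpha'$ be the exponent in Theorem~\ref{theo:interface} and $\delta=N^{-\alpha'}$. By the Borel-Cantelli lemma, (a) and (b) hold for all large $j$ almost surely. For $t'\in[1,2^{1/\beta}]$ we have $\supp u(t')=B(0,R_*(t')^\beta)$, and $u(y,t')\geq\delta$ whenever $|y|\leq R_*(t')^\beta-C\delta^{m-1}$. This proves \eqref{eq:shape} for any $\alpha<\min\{1,b\alpha'\}$.
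\end{proof}

We finally return to general data and consider the arrival times
$$
T_N(x):=\inf\{t\geq0:\ x\in A(N^2t)\},\qquad T^*(y):=\inf\{t>0:\ u(y,t)>0\}.
$$
As for the numerical filling time in \cite[Theorem~3]{Mon}, their convergence depends on the fact that a moving interface cannot stop. By a theorem of Caffarelli and Friedman \cite{CF} (see also \cite{KZ}), a vertical segment contained in the space-time free boundary extends down to the initial time. Together with (P2) this gives
\begin{equation}
y\in\supp u(t)\setminus\supp\mu\quad\Longrightarrow\quad u(y,s)>0\ \text{ for all }s>t.
\label{eq:nostop}
\end{equation}
\begin{theo}
Fix $\mu$ and assume \eqref{eq:H}. For every compact set $\mathcal K\subset\R^d\setminus\supp\mu$,
$$
\sup_{x\in\Z^d\cap N\mathcal K}\big|T_N(x)-T^*(x/N)\big|\to0\qquad\text{in probability as }N\to\infty.
$$
If moreover $\mathcal K$ is the closure of its interior, the rescaled time at which the last site of $N\mathcal K$ is filled converges in probability to $\max_{\mathcal K}T^*$.
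\label{theo:arrival}
\end{theo}
\begin{proof}
By (P2) and the continuity of $u$, the function $T^*$ is finite and upper semicontinuous. If $y\notin\supp\mu$ and $t<T^*(y)$, then $y\notin\supp u(t)$ by \eqref{eq:nostop}, so $T^*\geq t$ near $y$. Hence $T^*$ is continuous outside $\supp\mu$.

Fix $s\in(0,1)$ and $T=1+\max_{\mathcal K}T^*$, and work on the event of Theorem~\ref{theo:interface}. The function $y\mapsto u(y,T^*(y)+s)$ is continuous and positive on $\mathcal K$, so it exceeds $\delta$ for $N$ large. Then (b) gives $T_N(x)\leq T^*(x/N)+s$. Conversely, (a) provides $y\in\supp u(T_N(x))$ with $|y-x/N|\leq\delta$. For $N$ large, \eqref{eq:nostop} and uniform continuity near $\mathcal K$ give $T_N(x)\geq T^*(y)\geq T^*(x/N)-s$. The last assertion follows from the continuity of $T^*$.
\end{proof}

\section{The Averaging Process}
\label{sec:AP}
In the second model of \cite{HK} the edge $xy$ still rings at rate $\eta_x+\eta_y$, but both masses are then replaced by their mean. This process is not reversible, and the expected limit is $\partial_tu=\frac12\Delta u^2$. In this section $m=2$.
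\begin{theo}
Theorems~\ref{theo:hydro}--\ref{theo:arrival} hold for the Averaging Process in every dimension, with $S_{t/2}$ in place of $S_t$ and with $\lambda_t=(Mt/2)^{1/(d+2)}$ in \eqref{eq:shape}. In particular, on $\Z$ the rightmost occupied site is almost surely $(9Mt/2)^{1/3}+\mathcal O(t^{(1-\alpha)/3})$.
\end{theo}
\begin{proof}
If $\eta_x>\eta_y$, a ring of $xy$ moves the piece $r=(\eta_x-\eta_y)/2<\eta_x$ from $x$ to $y$. Identity \eqref{eq:linear} and the scaling invariance are unchanged. The second identity in \eqref{eq:moments} is replaced by the inequality
$$(\eta_x+\eta_y)r^2\leq\eta_x^3/4\leq2g_3(\eta_x).$$
This is enough for Lemma~\ref{lem:Q}, where the coefficient of $r^2$ in \eqref{eq:jumpQ} is nonnegative, and for Step~3 of Proposition~\ref{prop:inner}. An empty site $x_0$ is invaded at rate $\sum_{y\sim x_0}\eta_y$, as before. Only three arguments must be changed.

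\noindent{\bf Step 1: the labels in Lemma~\ref{lem:smoothing}.} When $xy$ rings, we send the mass $\frac{\eta_x^2}{2(\eta_x+\eta_y)}$ from $x$ to $y$ and the mass $\frac{\eta_y^2}{2(\eta_x+\eta_y)}$ from $y$ to $x$. The net transfer is correct, and the mean flux from $x$ to each neighbour is again $g_2(\eta_x)$.

\noindent{\bf Step 2: the $H^{-1}$ estimate.} In Proposition~\ref{prop:regular} we take $\rho(t)=S_{t/2}(\pi_0*\phi_\eps)$, so that $dU/ds=\frac12\Delta_1P+e$. The first two terms in the first line of \eqref{eq:H-1} become
$$
-\langle\eta-U,\eta^2-P\rangle+\frac1{4d}\sum_{\text{edges }xy}(\eta_x+\eta_y)(\eta_x-\eta_y)^2\leq\langle\eta,D\rangle-\frac1{2d}\cL\sum_x\eta_x^2.
$$
The expected time integral of the last term is at most $\sum_x\eta_x(0)^2\leq N^d/\eps\leq\eps N^{d+2}$. Thus \eqref{eq:H-1bound} holds, and Lemma~\ref{lem:oneblock} is not needed.

\noindent{\bf Step 3: the proof of \eqref{eq:short}.} Let $\eta_x(0)\geq s$ and $y\sim x$, and stop as soon as $xy$ rings or $\eta_x$ decreases. Until then $xy$ rings at rate at least $\eta_x\geq s$, while the other edges decrease $\eta_x$ at a total rate of at most $4d\eta_x$. With probability at least $(1-e^{-1})/(1+4d)$ we therefore stop by time $1/s$ at a ring of $xy$, after which $\eta_y\geq s/2$. We iterate along a path as before.
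\end{proof}

\end{document}
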